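\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\pro}{\textup{\textsc{OptimalSequence}}}
\newcommand{\allw}{\textup{\textsc{AllWindows}}}
\newcommand{\onew}{\textup{\textsc{OneWindow}}}
\newcommand{\A}{\mathcal{A}}

\title{\bf A Short Proof of the Tight Bound for\\ Optimizing over Serial Dictatorships}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em serial dictatorship}, $n$ agents act one after the other, and the
value of each depends on who acted earlier. Caragiannis and Rathi asked how
well the {\em social welfare} of the best ordering can be approximated with
polynomially many value queries. For monotone valuations and randomized
algorithms, they showed that the answer is
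$\Theta\left(\frac{n\ln\ln n}{\ln n}\right)$.

We give a shorter proof, in which each direction consists of averaging one
inequality. The upper bound averages over $n$ fixed sets of agents. The lower
bound is read off a run of the algorithm on one fixed instance. The proof also
gives more: the optimal ratio is attained by a {\em deterministic} algorithm,
where only a ratio of $\epsilon n$ for constant $\epsilon>0$ had been shown.
\end{abstract}

\section{Introduction}
{\em Serial dictatorship} lines up a group of agents and lets each of them, in
turn, take her favorite action among those still available. Its classical use
is the allocation of houses~\cite{AS98}, but the rule makes sense whenever the
choices of some agents constrain the choices of others. The quality of the
outcome can depend heavily on how the agents are lined up.

Caragiannis and Rathi~\cite{CR22} turned the choice of the ordering into an
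optimization problem, called \pro. An algorithm may ask an agent what value she
would get by acting after a given list of other agents, and it has to find an
ordering of high total value. Their main theorem concerns {\em monotone}
valuations, under which additional predecessors never help an agent. It states
that the best approximation ratio of randomized algorithms with polynomially
many queries is $\Theta\left(\frac{n\ln\ln n}{\ln n}\right)$. This note is
about the proof of that theorem.

\subsection{Our contribution}
We prove the theorem from scratch, including the quantitative statements behind
it. For every $c\in\{1,\dots,n\}$, we show that the ratio $n/c$ is achieved with
$c\cdot c!$ queries using randomization, is achieved with $n\cdot c\cdot c!$
queries deterministically, and cannot be improved with $\frac{c!}{n}-1$ queries.
The first claim matches Theorem~3 of~\cite{CR22}. The second replaces the factor
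$\binom{n}{c}$ in Theorem~1 there by $n$. The third sharpens the bound
$\frac{n}{c+1}$ of Theorem~5 there. The original proof is already elementary;
we shorten it in two places.

For the upper bound, the authors of~\cite{CR22} optimize over the orderings of
a set of $c$ agents. They either enumerate all such sets or sample one, and they
analyze the two algorithms separately. Enumeration forces $c$ to be constant,
so their optimal ratio relies on sampling. We observe that $n$ fixed sets are
enough. One chain of inequalities then covers both algorithms, and randomization
is no longer needed for the optimal ratio.

For the lower bound, they hide an ordering in the valuations, pass to
deterministic algorithms, and build an auxiliary algorithm that is handed the
hidden ordering as soon as it guesses a piece of it. They show that the
auxiliary algorithm dominates the given one and then bound its success
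probability. We need no auxiliary algorithm. We run the given algorithm on an
instance in which {\em nothing} is hidden and record what it asks. This list is
fixed before the hidden ordering is chosen, so all that remains is to count the
orderings that agree with an entry of the list.

\subsection{Further related work}
The closest work is~\cite{CR22}, which contains the only earlier proof we know
of. We take from it the exhaustive search over $c$ agents, the way monotonicity
is applied to that search, the hard instances (slightly modified), and the count
$1/c!$.

The two tools we add are standard elsewhere. Splitting the input into small
parts and keeping the best part is a known approach to hereditary subset
problems; see Halld\'orsson~\cite{H00}. Comparing a planted instance with a
symmetric one is the usual route to lower bounds for value queries; see, e.g.,
Mirrokni, Schapira, and Vondr\'ak~\cite{MSV08}. Our final averaging step is the
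easy direction of Yao's principle~\cite{Y77}, carried out directly. No result of
these papers is used as a black box.

In a different direction, Caragiannis, Mehlhorn, and Rathi~\cite{CMR25} find an
optimal ordering with polynomially many queries when the valuations come from a
bipartite matching problem and a query also reveals the item picked.

\subsection{Roadmap}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:bounds} contains
the whole proof, with the algorithms first and the lower bound second.

\section{Preliminaries}\label{sec:prelim}
We keep the terminology of~\cite{CR22}. The set of agents is
$[n]=\{1,\dots,n\}$. An {\em action subsequence} is a list of distinct agents,
and an {\em action sequence} is such a list containing all of them. The relation
$S'\leq S$ means that $S'$ arises from $S$ by deleting zero or more agents. The
length of $S$ is $|S|$, its first $k$ agents form $S|_k$, and the agents that
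precede $i$ in it form $S^i$. Appending $i$ to $S$ gives $S\|i$.

An instance of \pro\ specifies a value $v_i(S)\geq 0$ for each agent $i$ and
each action subsequence $S$ not containing $i$. It is {\em monotone} if
$v_i(S')\geq v_i(S)$ whenever $S'\leq S$. We define the {\em social welfare} of
any action subsequence $S$ as
\[
\SW(S)=\sum_{i\in S}v_i(S^i).
\]

An algorithm learns the instance through {\em queries} $(i,S)$, which may be
adaptive and are answered by $v_i(S)$. It then outputs an action sequence. Only
queries are counted; computing $\SW(S)$ takes $|S|$ of them. A randomized
algorithm also reads a random string, and behaves deterministically once this
string is fixed. An algorithm has {\em approximation ratio} at most $\rho$ if,
on every monotone instance, the expected social welfare of its output is at
least $1/\rho$ times that of the best action sequence.

\section{The Query Complexity of Monotone Instances}\label{sec:bounds}
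We begin with two algorithms, which share a parameter $c\in[n]$. Place the
agents on a circle and, for $j\in[n]$, let the {\em window} $W_j$ consist of
the $c$ consecutive agents starting at $j$. Each agent lies in $W_j$ for exactly
$c$ indices $j$. Let $S_j$ be an ordering of $W_j$ of maximum social welfare.
Trying all orderings finds $S_j$ and $\SW(S_j)$ with $c\cdot c!$ queries.

Algorithm \allw\ computes $S_1,\dots,S_n$ and keeps one of maximum social
welfare. Algorithm \onew\ computes $S_j$ for a single uniformly random $j$. Both
finish by appending the remaining agents in any order, which cannot decrease the
social welfare.

\begin{theorem}\label{thm:upper}
For every $c\in[n]$, the deterministic algorithm \allw\ uses $n\cdot c\cdot c!$
queries and the randomized algorithm \onew\ uses $c\cdot c!$ queries. Both have
approximation ratio at most $n/c$.
\end{theorem}

\begin{proof}
The query counts are immediate. Let $\pi$ be an optimal action sequence and let
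$T_j\leq\pi$ be the ordering of $W_j$ inherited from $\pi$. For $i\in W_j$ we
have $T_j^i\leq\pi^i$, so monotonicity gives $v_i(T_j^i)\geq v_i(\pi^i)$. Hence,
\[
\frac1n\sum_{j=1}^n\SW(S_j)\;\geq\;\frac1n\sum_{j=1}^n\SW(T_j)
\;\geq\;\frac1n\sum_{j=1}^n\sum_{i\in W_j}v_i(\pi^i)\;=\;\frac cn\,\SW(\pi).
\]
\onew\ gets at least the average on the left in expectation, and \allw\ gets at
least the largest term $\SW(S_j)$ of this average.
\end{proof}

For a constant $a>0$ and large $n$, put
$c_a=\left\lceil\frac{a\ln n}{\ln\ln n}\right\rceil\leq n$. Since
$(c/e)^c\leq c!\leq c^c$, we have $c_a!=n^{a+o(1)}$. Taking $c=c_1$ in
Theorem~\ref{thm:upper} gives the first half of the main theorem.

\begin{corollary}\label{cor:upper}
Monotone \pro\ has a deterministic algorithm with $n^{2+o(1)}$ queries and
approximation ratio $O\left(\frac{n\ln\ln n}{\ln n}\right)$.
\end{corollary}

We turn to the lower bound, which involves the same ratio $n/c$.

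\begin{theorem}\label{thm:lower}
For every $c\in[n]$, a deterministic or randomized algorithm for monotone \pro\
that uses at most $\frac{c!}{n}-1$ queries has approximation ratio at least
$n/c$.
\end{theorem}

\begin{proof}
Call an action subsequence {\em short} if it has fewer than $c$ agents. We
define an instance $I_0$, and an instance $I_\pi$ for each action sequence
$\pi$, with values in $\{0,1\}$:
\begin{align*}
\text{in } I_0:&\qquad v_i(S)=1 \iff S\|i \text{ is short};\\
\text{in } I_\pi:&\qquad v_i(S)=1 \iff S\|i \text{ is short or } S\|i\leq\pi.
\end{align*}
Both conditions survive deletions from $S$, so these instances are monotone. In
$I_\pi$, the sequence $\pi$ has social welfare $n$, the largest possible.

Fix the random string of the algorithm and run it on $I_0$; let $\sigma$ be the
output. Let $L$ consist of $\sigma|_c$ and of $S\|i$ for every query $(i,S)$ of
this run in which $S\|i$ is not short. Then $|L|\leq c!/n$, and $L$ does not
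depend on $\pi$. Let $\A(\pi)$ be the social welfare that the algorithm obtains
on $I_\pi$ with the same random string. We claim that
\begin{equation}\label{eq:key}
\A(\pi)\;\leq\;c-1+n\cdot\bigl|\{T\in L: T\leq\pi\}\bigr|.
\end{equation}
If the set on the right is non-empty, this holds because $\A(\pi)\leq n$. If it
is empty, $I_\pi$ answers every query of the run as $I_0$ does, so the algorithm
repeats the run and outputs $\sigma$. As $\sigma|_c\not\leq\pi$, we have
$\sigma|_k\not\leq\pi$ for all $k\geq c$. So only the first $c-1$ agents of
$\sigma$ get value $1$, which proves~\eqref{eq:key}.

Each $T\in L$ satisfies $T\leq\pi$ for a fraction $1/|T|!\leq 1/c!$ of all
action sequences $\pi$. Thus the average of~\eqref{eq:key} over $\pi$ is
\[
\frac{1}{n!}\sum_{\pi}\A(\pi)\;\leq\;c-1+\frac{n\,|L|}{c!}\;\leq\;c.
\]
This holds for every random string, and hence in expectation. Therefore, on some
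instance $I_\pi$, the expected social welfare is at most $c$ while the optimum
is $n$.
\end{proof}

Theorem~5 of~\cite{CR22} also allows $c>n$, but its bound $\frac{n}{c+1}$ is
then below $1$ and holds trivially.

Finally, consider an algorithm with $O(n^k)$ queries for a constant $k\geq0$.
For $c=c_{k+2}$, the budget in Theorem~\ref{thm:lower} is $n^{k+1+o(1)}$, so the
theorem applies for large $n$ and bounds the ratio from below by $n/c_{k+2}$.
Together with Corollary~\ref{cor:upper}, this proves the main theorem
of~\cite{CR22} and extends it to deterministic algorithms.

\begin{corollary}\label{cor:main}
With polynomially many queries, the best approximation ratio for monotone \pro\
is $\Theta\left(\frac{n\ln\ln n}{\ln n}\right)$, whether or not randomization is
allowed.
\end{corollary}

\end{document}
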